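\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Two results about the size of Albanese maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound explicitly, in terms of the volume, the degree of the Albanese map of a variety of general type and maximal Albanese dimension. For minimal surfaces the bound is $9^{12K^2}$. Alessandro and Catanese had observed that no explicit bound was known even when $p_g=q=2$. In the opposite direction, we construct surfaces whose Albanese degree is quadratic in $\chi$, and surfaces whose Albanese fibres have genus cubic in $\chi$. Hence the quadratic bound proved by Ling and L\"u for hyperelliptic Albanese fibres fails in general. The exponent $3$ is optimal for double covers of irregular surfaces of Kodaira dimension $0$ or $1$.
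\end{abstract}

\maketitle

\section{Introduction}

A curve of positive genus is embedded in its jacobian, and the jacobian is principally polarized. Thus the Abel--Jacobi map carries no numerical invariant other than the genus. For a minimal surface of general type the Albanese map has an invariant of its own: its \emph{degree} $d$ if the image is a surface, and the \emph{genus} $g$ of its general fibre if the image is a curve. Since surfaces with given $K^2$ form a bounded family, $d$ and $g$ are bounded by some function of $K^2$, or equivalently of $\chi=\chi(\OO_S)$. This argument says nothing about the function.

In this paper we give an explicit upper bound for $d$, in every dimension, and we show by examples that $d$ can be quadratic and $g$ can be cubic in $\chi$.

\subsection{Upper bound.}
Our first result is

\begin{theoremalpha}\label{th:A}
Let $S$ be a minimal surface of general type and maximal Albanese dimension, and let $d$ be the degree of its Albanese map onto the image. Then
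\[
d\le 9^{12K_S^2}.
\]
If $q(S)=2$ then $d\le 9^{6K_S^2}$, and if $p_g(S)=q(S)=2$ then $d<10^{46}$.
\end{theoremalpha}

The proof bounds a polarization on the Albanese variety. Since such a bound passes from surface sections to the ambient variety, we get also

\begin{corollaryalpha}\label{cor:B}
Let $X$ be a smooth projective variety of general type and maximal Albanese dimension, with $\dim X=n\ge 2$. Then the degree $d$ of its Albanese map onto the image satisfies
\[
\log_9 d\le 54\,n\,(3n)^n\,\frac{\vol(K_X)}{n!}.
\]
\end{corollaryalpha}

\noindent\emph{Surfaces with $p_g=q=2$.}
The problem comes from the classification of surfaces with $\chi=1$. When $p_g=q=2$ one has $4\le K^2\le 9$. The case $K^2=4$ is classified in \cite{cmp}, and the cases $K^2=5,6$ by Du, Jiang and Zhang \cite{djz}. In the introduction of \cite{ac}, Alessandro and Catanese list the known examples, which have $d=2,3,4,6$, and remark that no explicit upper bound for $d$ is known. Theorem \ref{th:A} supplies one. We do not expect it to be close to sharp, and it is much too large to be used for classification.

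\subsection{Lower bounds.}
If the Albanese image is a curve of genus at least two, the inequality $\chi\ge (g-1)(q-1)$ gives $g\le\chi+1$. So the growth of $g$ is a question about surfaces with $q=1$.

\begin{theoremalpha}\label{th:C}
Let $N\ge 4$ be an integer.
\begin{enumerate}
\item There is a minimal surface of general type with $q=1$, $\chi=20N-24$ and $K^2=96N-128$ whose Albanese fibres have genus
\[
g=2N^3+2N^2-6N+1>\frac{\chi^3}{4000}.
\]
\item There is a minimal surface of general type with $q=2$ and $\chi=48N-48$ whose Albanese map is surjective of degree
\[
d=2N^2>\frac{\chi^2}{1152}.
\]
\end{enumerate}
\end{theoremalpha}

\noindent\emph{The theorems of Ling and L\"u.}
The closest earlier results are in \cite{ll1} and \cite{ll2}. There it is shown that $g$ is bounded by a linear function of $\chi$ if $K^2\le 4\chi$, and by a quadratic function of $\chi$ if the fibres are hyperelliptic. The same papers give examples, double covers with singular branch curves, where $g$ grows quadratically. As far as we know no faster growth had been found. (A non-explicit bound for arbitrary fibres is used in \cite[Lemma 6.6]{ghl}.)

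Theorem \ref{th:C}(1) shows that no quadratic bound holds in general. Our surfaces are double covers too. The new ingredient is the base, an elliptic surface with three fibres of multiplicity $N$. Its Albanese fibre is divisible by $N$ or by $N/2$ in the N\'eron--Severi lattice, and this multiplies the genus by a factor of order $N$ at an additive cost of order $N$ in $\chi$. In Section \ref{sect:remarks} we show that cubic growth occurs with $K^2/\chi$ arbitrarily close to $4$, and that double covers of this kind cannot do better.

\subsection{Multiplicities of divisors on simple abelian varieties.}
To prove Theorem \ref{th:A} we place $\Pic^0S$ inside the jacobian of a tricanonical curve. A translate of the theta divisor has multiplicity at least $K_S^2+\chi$ along it. The complementary abelian subvariety turns out to be simple, and the bound comes from the following estimate.

\begin{theoremalpha}\label{th:D}
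Let $D$ be an effective divisor on a simple abelian variety $P$ of dimension $r\ge1$. Then for every $x\in P$
\[
(\mult_xD)^r\le D^r\cdot\prod_{k=1}^r\Bigl\lceil \frac rk\Bigr\rceil .
\]
\end{theoremalpha}

The product is less than $4^r$, so $\mult_xD\le 4\,(D^r)^{1/r}$, with a constant independent of the dimension. The proof uses the differentiation argument of Ein--K\"uchle--Lazarsfeld \cite{ekl}, applied on abelian varieties by Nakamaye \cite{nakamaye} and Lozovanu \cite{lozovanu}. We combine it with the group law, as in zero estimates \cite{philippon}. The last step is the inequality of Ambro and Ito between the volume and the successive minima \cite{ai}.

\section{Conventions and results quoted from the literature}\label{sect:notation}

The ground field is $\mathbb C$. Numerical equivalence is denoted $\equiv$, and line bundles are often written additively.

\begin{enumerate}

\item\label{it:ineq}\emph{Numerical inequalities.} A minimal surface of general type has $\chi\ge1$ and $K^2\le 9\chi$. If it has maximal Albanese dimension then $K^2\ge 4\chi$ (\cite{pardini}) and $K^2\ge 2p_g\ge 2q$ (\cite{debarre}). Noether's formula gives $h^{1,1}=10\chi-K^2+2q$.

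\medskip
\item\label{it:3K}\emph{Tricanonical maps.} If $S$ is a minimal surface of general type with $p_g\ge 2$ and $K_S^2\ge 3$, then $|3K_S|$ is base point free and embeds the canonical model (\cite{cfhr}). For a variety of general type and maximal Albanese dimension the tricanonical map is birational (\cite{jlt}).

\medskip
\item\label{it:gv}\emph{Varieties of maximal Albanese dimension.} Let $X$ be such a variety, of dimension $n$, and let $\xi\in\Pic^0X$ be general. Then $H^i(K_X+\xi)=0$ for $i>0$ (\cite{gl}). Moreover $\vol(L)\ge n!\,h^0(L+\xi)$ for any given line bundle $L$ (\cite{bps}).

\medskip
\item\label{it:compl}\emph{Complementary subvarieties.} Let $(J,\theta)$ be a principally polarized abelian variety and let $B,P\subset J$ be complementary abelian subvarieties. Then $\chi(\theta_{|B})=\chi(\theta_{|P})$, and the order of $B\cap P$ is the square of this number (\cite[\S12.1]{bl}).

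\medskip
\item\label{it:sums}\emph{Sums of subvarieties.} If $V,W$ are irreducible subvarieties of a simple abelian variety $P$, then $\dim(V+W)=\min\{\dim P,\ \dim V+\dim W\}$ (\cite[Chapter 8]{debarre-book}).

\medskip
\item\label{it:radon}\emph{Radon transform.} Let $p_1,p_2$ be the projections of the incidence variety in $\PP^s\times\check\PP^s$. The functor
\[
\mathcal K\mapsto {}^p\mathcal H^0\bigl(Rp_{2*}p_1^*\mathcal K[s-1]\bigr)
\]
induces an equivalence between the categories of perverse sheaves on $\PP^s$ and on $\check\PP^s$, both taken modulo constant perverse sheaves (\cite{brylinski}, \cite[Chapter IV]{kw}). In particular the image of a simple non-constant perverse sheaf has exactly one non-constant composition factor.

\medskip
\item\label{it:deligne}\emph{Monodromy.} Consider a smooth projective family of curves over a smooth quasi-projective base. The monodromy representation on $H^1(\,\cdot\,,\QQ)$ is semisimple, and its invariants come from any smooth compactification of the total space (\cite[\S4]{hodge2}). A subgroup of finite index of the monodromy group preserves all Hodge substructures of a very general fibre (\cite[Proposition 7.5]{k3}).

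\medskip
\item\label{it:surf}\emph{Curves and adjoint systems on surfaces.} Let $Y$ be a smooth projective surface and $y\in Y$ a very general point. An irreducible curve $D$ of multiplicity $k\ge1$ at $y$ satisfies $D^2\ge k(k-1)$ (\cite{el}). If $M$ is nef, $M^2\ge5$, and $M\cdot D\ge 2$ for all irreducible curves $D$, then $|K_Y+M|$ is base point free (\cite{reider}).

\medskip
\item\label{it:double}\emph{Double covers} (\cite[V.22]{bhpv}). Let $\widetilde S$ be the canonical resolution of the double cover of a smooth surface $Y$ defined by a reduced curve in $|2L|$. Then
\begin{align*}
\chi(\OO_{\widetilde S})&=2\chi(\OO_Y)+\tfrac12L\cdot(L+K_Y)-\tfrac12\sum m_i(m_i-1),\\
K_{\widetilde S}^2&=2(K_Y+L)^2-2\sum(m_i-1)^2.
\end{align*}
Here $m_i\ge 1$ is the integral part of half the multiplicity of the branch curve at the $i$-th point blown up. The sums are empty if the branch curve is smooth.

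\end{enumerate}

\section{Proof of Theorem \ref{th:A} and Corollary \ref{cor:B}}

In this section $S$ is a minimal surface of general type and maximal Albanese dimension, with Albanese map $a\colon S\to A$. We write $K=K_S$ and
\[
r=6K^2+1-q,\qquad m=K^2+\chi .
\]
Note that $0<r<6m$.

\subsection{First reduction}
Both results are deduced from

\begin{theorem}\label{th:pol}
There are a positive integer $\delta$ and an ample class $\eta\in H^2(A,\ZZ)$ such that
\[
K\cdot a^*\eta=\frac{q\delta}3,\qquad \chi(\eta)=\delta^{q-1},\qquad \delta\le\Bigl(\frac{3r-1}{2m}\Bigr)^r .
\]
In particular $\delta\le 9^r$ and $K\cdot a^*\eta\le 9^{6K^2}$.
\end{theorem}

Let us deduce Theorem \ref{th:A}. Since $\eta^2\cdot a(S)\ge1$, the Hodge index theorem gives
\[
d\le (a^*\eta)^2\le\frac{(K\cdot a^*\eta)^2}{K^2}\le 9^{12K^2}.
\]
If $q=2$ then $(a^*\eta)^2=2\delta d$, so that $d\le 2\delta/(9K^2)\le 9^{6K^2}$. If moreover $\chi=1$, this reads
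\[
d\le\frac2{9K^2}\Bigl(\frac{9K^2-2}{K^2+1}\Bigr)^{6K^2-1}.
\]
For $4\le K^2\le 9$ the right hand side is largest at $K^2=9$, where it equals $\frac2{81}(7.9)^{53}<10^{46}$.

Now we deduce Corollary \ref{cor:B}. We can assume $n\ge3$. After blowing up we can also assume that the moving part $M$ of $|3K_X|$ is base point free. It is big by \S\ref{sect:notation}(\ref{it:3K}). Cutting with general members of $|M|$ we get smooth irreducible varieties of general type and maximal Albanese dimension
\[
X=X_0\supset X_1\supset\dots\supset X_{n-2}.
\]
For $i\le n-3$ and $\xi\in\Pic^0X_i$ the groups $H^1(X_i,\xi-M)$ and $H^2(X_i,\xi-M)$ vanish, by the Kawamata--Viehweg theorem. Hence each restriction $\Pic^0X_i\to\Pic^0X_{i+1}$ is an isomorphism. So $A=\Alb X$ is also the Albanese variety of the minimal model $S$ of $X_{n-2}$.

For general $\xi$ and $j\ge0$ we have $H^1(K_{X_i}+jM+\xi)=0$, by Kawamata--Viehweg if $j>0$ and by \S\ref{sect:notation}(\ref{it:gv}) if $j=0$. Therefore $H^0(K_X+(n-2)M+\xi)$ surjects onto $H^0(K_{X_{n-2}}+\xi)$, which has dimension $\chi(\OO_S)$. As $3K_X-M$ is effective, \S\ref{sect:notation}(\ref{it:ineq}) and (\ref{it:gv}) give
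\begin{equation}\label{eq:section}
K_S^2\le 9\chi(\OO_S)\le \frac{9\vol(K_X+(n-2)M)}{n!}\le 9\,(3n)^n\,\frac{\vol(K_X)}{n!}.
\end{equation}
Let $\eta$ be the class given by Theorem \ref{th:pol} for $S$, and denote its pullbacks by the same letter. Since $K_X$ is effective, adjunction gives
\[
\eta\cdot M^{n-1}\le \eta\cdot K_{X_{n-2}}=\eta\cdot K_S\le 9^{6K_S^2}.
\]
By the Khovanskii--Teissier inequality on $X$, and since $M^n\ge 1$,
\[
d\le\eta^n\le(\eta\cdot M^{n-1})^n\le 9^{6nK_S^2}.
\]
Together with \eqref{eq:section} this proves Corollary \ref{cor:B}.

\subsection{Second reduction}
Let $C\in|3K|$ be a smooth curve. Its genus is $6K^2+1$. The restriction map $\Pic^0S\to J=\Pic^0C$ is injective, because $H^1(S,\xi-C)=0$ for all $\xi\in\Pic^0S$. Let $B$ be its image, and let $P$ be the complementary abelian subvariety. It has dimension $r$.

\begin{lemma}\label{lem:simple}
If $C$ is very general in $|3K|$ then $P$ is simple.
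\end{lemma}

Results of this type go back to Ciliberto and van der Geer \cite{cg}. We give a proof in the next subsection, taking into account the singular points of the canonical model.

Granting Lemma \ref{lem:simple} and Theorem \ref{th:D}, we prove Theorem \ref{th:pol}. Let $C$ be very general, let $\theta$ be the principal polarization of $J$, and set $\delta=\chi(\theta_{|B})$. On the lattice $H_1(B,\ZZ)=H^1(A,\ZZ)$ the polarization $\theta_{|B}$ is the alternating form $\langle x,y\rangle=\int_Ca^*(x\wedge y)$. Choose a symplectic basis $x_1,y_1,\dots,x_q,y_q$, with $\langle x_i,y_i\rangle=d_i>0$. Then $\delta=d_1\cdots d_q$, and
\[
\eta=\sum_{i=1}^q\frac{\delta}{d_i}\,x_i\wedge y_i\in H^2(A,\ZZ)
\]
is a positive multiple of the dual polarization of $\theta_{|B}$ (\cite[\S14.4]{bl}). We have $\chi(\eta)=\delta^{q-1}$ and $C\cdot a^*\eta=q\delta$. It remains to bound $\delta$.

For $\xi\in\Pic^0S$ the line bundle $(2K+\xi)_{|C}$ has degree $6K^2=g(C)-1$. Since $H^0(S,\xi-K)=0$, we have
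\begin{equation}\label{eq:special}
h^0\bigl(C,(2K+\xi)_{|C}\bigr)\ge h^0(S,2K+\xi)=m .
\end{equation}
Let $\Theta\subset J$ be the theta divisor $\{\zeta\ |\ h^0(C,2K_{|C}+\zeta)>0\}$. By \eqref{eq:special} and Riemann's singularity theorem, $\Theta$ has multiplicity at least $m$ at every point of $B$. As $B+P=J$, there is $b\in B$ such that $\Theta-b$ does not contain $P$. Then $D_0=(\Theta-b)_{|P}$ is an effective divisor having multiplicity at least $m$ at every point of the finite group $B\cap P$. By \S\ref{sect:notation}(\ref{it:compl}) this group has order $\delta^2$, and $D_0^r=r!\,\delta$.

Let $D$ be the direct image of $D_0$ on the simple abelian variety $P/(B\cap P)$. Its pullback to $P$ is the sum of the $\delta^2$ translates of $D_0$ by the points of $B\cap P$. Hence
\[
\mult_0D\ge \delta^2m,\qquad D^r=\delta^{2(r-1)}\,r!\,\delta .
\]
Theorem \ref{th:D} now gives
\[
\delta\, m^r\le\prod_{k=1}^rk\Bigl\lceil\frac rk\Bigr\rceil\le\prod_{k=1}^r(r+k-1)\le\Bigl(\frac{3r-1}2\Bigr)^r ,
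\]
where the last step is the inequality between geometric and arithmetic means. This proves Theorem \ref{th:pol}.

\subsection{Proof of Lemma \ref{lem:simple}}
By \S\ref{sect:notation}(\ref{it:3K}) the system $|3K|$ embeds the canonical model $\overline S$ in a projective space $\PP^s$. Let $z_1,\dots,z_\nu$ be the singular points of $\overline S$. They are rational double points. Let $U\subset\check\PP^s$ be the open set of hyperplanes which miss them and cut $\overline S$ transversally. Let $V\subset H^1(C,\QQ)$ be the orthogonal complement of $H^1(S,\QQ)$, and let $\Gamma\subset GL(V)$ be the image of $\pi_1(U)$. Abelian subvarieties of $P$ correspond to Hodge substructures of $V$. So, by \S\ref{sect:notation}(\ref{it:deligne}), it is enough to show that every normal subgroup $\Gamma'\subset\Gamma$ of finite index acts irreducibly on $V$.

\smallskip
\noindent\emph{Step 1: $\Gamma$ acts irreducibly.}
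Since $\overline S$ has quotient singularities, $\mathbb C_{\overline S}[2]$ is a simple perverse sheaf on $\PP^s$. Its Radon transform restricts on $U$, up to shift, to the local system with fibre $H^1(C,\mathbb C)$. By \S\ref{sect:notation}(\ref{it:radon}) this local system has at most one non-constant composition factor. The universal curve over $|3K|$ is a projective bundle over $S$. Hence, by \S\ref{sect:notation}(\ref{it:deligne}), the local system is semisimple and its constant part is $H^1(S,\mathbb C)$. It follows that $V$ is irreducible and non-trivial.

\smallskip
\noindent\emph{Step 2: generators of $\Gamma$.}
By Zariski's theorem, $\Gamma$ is generated by the local monodromies of a general pencil. Around a hyperplane tangent to $\overline S$ at a smooth point the monodromy is a Picard--Lefschetz transvection. The other singular members are $\nu$ in number, one through each $z_j$. Such a member is a general hyperplane section through $z_j$. It is therefore smooth away from $z_j$, and it has a node or an ordinary cusp at $z_j$. The Milnor fibre has first Betti number at most $2$, so the corresponding monodromy $\gamma_j$ satisfies $\rk(\gamma_j-1)\le2$.

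The number $\nu$ is at most the number of $(-2)$-curves of $S$, so that $\nu\le h^{1,1}-1$. By \S\ref{sect:notation}(\ref{it:ineq}),
\begin{equation}\label{eq:nu}
4\nu\le 40\chi-4K^2+8q-4\le 10K^2-4<12K^2+2-2q=\dim V .
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
By Step 1, $V$ is the sum of the images of $\gamma-1$, for $\gamma$ running through the generators. By \eqref{eq:nu} the $\gamma_j$ do not suffice, so one of the transvections, say $\tau$, is non-trivial.

By Clifford's theorem $V$ is a semisimple $\Gamma'$-module, and $\Gamma$ permutes its isotypic components transitively. Some power $\tau^l$, with $l>0$, lies in $\Gamma'$, and $\tau^l-1=l(\tau-1)$ has rank one. Hence some irreducible $\Gamma'$-module occurs in $V$ with multiplicity one. By transitivity all isotypic components are irreducible.

Suppose that there are at least two components. The identity $\tau^l-1=l(\tau-1)$ holds for every transvection in $\Gamma$, and shows that transvections preserve all $\Gamma'$-submodules. So each component is moved by one of the $\gamma_j$. If $\gamma_j$ permutes cyclically $c\ge2$ components of dimension $e$, then $\gamma_j-1$ has rank at least $(c-1)e\ge ce/2$ on their sum. Thus the components moved by $\gamma_j$ have total dimension at most $4$. This gives $\dim V\le4\nu$, contradicting \eqref{eq:nu}. \qed

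\subsection{Proof of Theorem \ref{th:D}}
We can assume that $x=0$ and that $\mu=\mult_0D$ is positive. Since $P$ is simple, $D$ is ample. For a real number $t>0$, let $\mathcal D(t)$ be the set of effective $\QQ$-divisors $\Delta\equiv D$ with $\mult_0\Delta>t$. We put
\[
Z(t)=\bigcap_{\Delta\in\mathcal D(t)}\Supp\Delta ,
\]
the empty intersection being $P$. If $t<\mu$ then $D\in\mathcal D(t)$, so $Z(t)\ne P$.

\begin{lemma}\label{lem:add}
For all $s,t>0$ we have $Z(s)+Z(t)\subset Z(s+t)$.
\end{lemma}

\begin{proof}
Let $\Delta\in\mathcal D(s+t)$ and $y\in Z(t)$. We claim that $\mult_y\Delta>s$. Given this, the translate $\Delta-y$ belongs to $\mathcal D(s)$. Hence $Z(s)+y\subset\Supp\Delta$, which is what we want.

Assume that $\mult_y\Delta\le s$. Let $l$ be a positive integer such that $l\Delta$ is integral. Let $\sigma$ be the section of $\Lambda=\OO_P(l\Delta)$ defining it, and set $j=l\mult_y\Delta$. The sheaf $\mathcal E$ of differential operators $\Lambda\to\Lambda$ of order at most $j$ is filtered by the order, with graded pieces $S^iT_P$. So it is an iterated extension of copies of $\OO_P$. The line bundle $\OO_P(2D)$ is globally generated and has no $H^1$, hence $\mathcal E(2D)$ is globally generated.

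Some local operator of order $j$ sends $\sigma$ to a section which does not vanish at $y$. Therefore there is $\partial\in H^0(\mathcal E(2D))$ such that $\partial\sigma\in H^0(\Lambda(2D))$ does not vanish at $y$. The $\QQ$-divisor $\Delta'=\frac1{l+2}\operatorname{div}(\partial\sigma)$ is numerically equivalent to $D$, and
\[
\mult_0\Delta'\ge\frac{l\mult_0\Delta-j}{l+2}\ge\frac l{l+2}\,(\mult_0\Delta-s).
\]
For $l$ large this exceeds $t$. Then $\Delta'$ is an element of $\mathcal D(t)$ missing $y$, a contradiction.
\end{proof}

For $1\le k\le r$ put $t_k=\mu/\lceil r/k\rceil$. If $\dim Z(t)\ge k$, then Lemma \ref{lem:add} and \S\ref{sect:notation}(\ref{it:sums}) give $Z(\lceil r/k\rceil t)=P$, whence $t\ge t_k$. In other words,
\begin{equation}\label{eq:dim}
\dim Z(t)<k\qquad\text{for } 0<t<t_k .
\end{equation}
We prove by induction on $k$ that every irreducible subvariety $W\subset P$ of dimension $k$ satisfies
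\[
D^k\cdot W\ge t_1\cdots t_k\,\mult_0W .
\]
This is clear for $k=0$. Let $k\ge1$ and $0<t<t_k$. By \eqref{eq:dim} there is $\Delta\in\mathcal D(t)$ not containing $W$. The effective $\QQ$-cycle $\Delta\cdot W$ has multiplicity at least $t\mult_0W$ at the origin (\cite[\S12.4]{fulton}). By the inductive hypothesis, applied to its components,
\[
D^k\cdot W=D^{k-1}\cdot(\Delta\cdot W)\ge t_1\cdots t_{k-1}\,t\,\mult_0W .
\]
Letting $t$ tend to $t_k$ completes the induction. The case $W=P$ is Theorem \ref{th:D}. \qed

\section{Elliptic quasi-bundles and proof of Theorem \ref{th:C}}

\subsection{The base surface}
Fix $N\ge4$ and let $\Phi\subset\PP^2$ be the Fermat curve of degree $N$. The group $G=(\ZZ/N)^2$ acts on $\Phi$ by diagonal matrices, with quotient $\PP^1$. There are three orbits with $N$ points, cut by the coordinate lines. Their stabilizers $G_1,G_2,G_3$ generate $G$. All other orbits have $N^2$ points.

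Let $E$ be an elliptic curve, and let $G$ act on it by translations through an isomorphism $G\cong E[N]$. The diagonal action on $E\times\Phi$ is free, and we set
\[
Y=(E\times\Phi)/G .
\]
Then $q(Y)=1$, $\chi(\OO_Y)=p_g(Y)=0$ and $b_2(Y)=2$.

The projection $Y\to E/G$ has fibres $F\cong\Phi$. The projection $Y\to\PP^1$ has general fibre $E_0\cong E$, and three multiple fibres $Ne_i$, where $e_i=E/G_i$. We write $e=e_1$. Pulling back to $E\times\Phi$ one finds
\[
E_0\equiv Ne,\qquad K_Y\equiv(N-3)e,\qquad e^2=F^2=0,\qquad e\cdot F=N .
\]
The next lemma is a special case of Serrano's description of the Picard group of a quasi-bundle \cite{serrano}.

\begin{lemma}\label{lem:divisible}
There is an integral divisor $\varphi$ on $Y$ such that $\varphi\equiv\frac2NF$.
\end{lemma}

\begin{proof}
Since $p_g(Y)=0$, the lattice of numerical classes is $H^2(Y,\ZZ)$ modulo torsion. It is unimodular of rank two. We claim that $e$ is primitive.

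Suppose that $e\equiv ie'$, with $i\ge1$ and $e'$ integral. The pullback of $\OO_Y(e')$ is a $G$-linearized line bundle of the form $M_E\boxtimes M_\Phi$, with $\deg M_E=0$ and $\deg M_\Phi=N/i$. The bundle $M_E$ has a $G$-linearization, because $\Pic^0(E/G)\to\Pic^0E$ is surjective. Hence $M_\Phi$ has one too. By Hilbert's Theorem 90 it is then represented by a $G$-invariant divisor. So its degree is a multiple of $N$, and $i=1$.

By unimodularity there is a divisor $D$ with $D\cdot e=1$. Then $\varphi=2D-(D^2)e$ satisfies $\varphi^2=0$ and $\varphi\cdot e=2$. The only isotropic lines are those spanned by $e$ and by $F$, so $\varphi\equiv\frac2NF$.
\end{proof}

\subsection{A nef class of small square}
Let $\widetilde Y\to Y$ be the blow-up of a very general point $y$, with exceptional curve $\Sigma$. We use the same letters for divisors on $Y$ and for their pullbacks, and we write $\widetilde K=K_{\widetilde Y}\equiv(N-3)e+\Sigma$. Consider
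\[
H=\varphi+N^2e-(2N-1)\Sigma .
\]
We have
\begin{equation}\label{eq:numbers}
\begin{gathered}
H^2=4N-1,\qquad \widetilde K\cdot H=4N-7,\qquad \widetilde K^2=-1,\\
H\cdot F=N^3,\qquad \widetilde K\cdot F=N(N-3),\qquad H\cdot E_0=2N .
\end{gathered}
\end{equation}
The proof of the following lemma is modelled on an argument of Steffens \cite{steffens}.

\begin{lemma}\label{lem:nef}
The divisors $H$ and $\widetilde K+H$ are nef. An irreducible curve $T\subset\widetilde Y$ with $H\cdot T=0$ satisfies $\widetilde K\cdot T\ge2$.
\end{lemma}

\begin{proof}
We have $H\cdot\Sigma=2N-1$ and $\widetilde K\cdot\Sigma=-1$. Let now $T$ be the strict transform of an irreducible curve $D\subset Y$. The numbers
\[
k=\mult_yD,\qquad u=D\cdot e,\qquad w=D\cdot\varphi
\]
are non-negative integers, with $u+w>0$. Since $D\equiv\frac u2\varphi+\frac w2e$, we get
\[
D^2=uw,\qquad H\cdot T=w+N^2u-(2N-1)k,\qquad \widetilde K\cdot T=(N-3)u+k\ge0 .
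\]
If $k=0$ then $H\cdot T>0$. If $k\ge1$ and $u=0$, then $D$ is the smooth fibre of $Y\to\PP^1$ through $y$. So $k=1$, $w=2N$ and $H\cdot T=1$.

In the remaining case $k\ge1$ and $u\ge1$. Then $\widetilde K\cdot T\ge N-2\ge2$, and we only have to show that $H\cdot T\ge0$. By \S\ref{sect:notation}(\ref{it:surf}) we have $uw\ge k(k-1)$. If $k\le N$, then
\[
w+N^2u\ge\frac{k(k-1)}u+N^2u\ge k(k-1)+N^2=(2N-1)k+(N-k)^2 .
\]
If $k\ge N+1$, then $(4N-1)k\ge4N^2$, and therefore
\[
(w+N^2u)^2\ge4N^2k(k-1)\ge(2N-1)^2k^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:C}(1)}\label{sub:cover}
Let $c\ge2$ be an integer and put $L=\widetilde K+cH$. By Lemma \ref{lem:nef} and Nakai's criterion, $L=(\widetilde K+H)+(c-1)H$ is ample. The divisor
\[
2L-\widetilde K=(\widetilde K+H)+(2c-1)H
\]
is nef and has square at least $9H^2\ge5$. By the same lemma it has degree at least $2$ on every irreducible curve. Hence $|2L|$ is base point free, by \S\ref{sect:notation}(\ref{it:surf}).

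Let $\pi\colon S\to\widetilde Y$ be the double cover defined by $L$ and by a general, hence smooth, member of $|2L|$. Then
\[
K_S=\pi^*(2\widetilde K+cH)=\pi^*\bigl(2(\widetilde K+H)+(c-2)H\bigr)
\]
is nef. It is also big, because $(\widetilde K+H)^2=12N-16>0$. So $S$ is minimal of general type.

By Kodaira vanishing, $q(S)=q(\widetilde Y)+h^1(\widetilde Y,-L)=1$. The general fibre of $S\to E/G$ is a ramified double cover of $F$, so it is connected. Therefore $S\to E/G$ is the Albanese map. From \eqref{eq:numbers}, \S\ref{sect:notation}(\ref{it:double}) and adjunction we obtain
\begin{equation}\label{eq:invariants}
\begin{aligned}
\chi(\OO_S)&=\tfrac12\bigl(c^2(4N-1)+3c(4N-7)-2\bigr),\\
K_S^2&=2\bigl(c^2(4N-1)+4c(4N-7)-4\bigr),\\
g&=1+(2\widetilde K+cH)\cdot F=cN^3+2N(N-3)+1 .
\end{aligned}
\end{equation}
For $c=2$ these are the values in the statement. Since $\chi<20N$ and $g>2N^3$, we get $g>\chi^3/4000$. \qed

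\subsection{Proof of Theorem \ref{th:C}(2)}
Let $S$ be as above, with $c=2$. The map $S\to\PP^1$ has connected general fibre $T=\pi^*E_0$, and $K_S\cdot T=8N$. The map $S\to(E/G)\times\PP^1$ has degree $2E_0\cdot F=2N^2$.

Let $E'\to\PP^1$ be a double cover branched at four general points, and let $S'=S\times_{\PP^1}E'$. This is a smooth double cover of $S$, branched along four fibres. Its canonical class is the pullback of $K_S+2T$. So $S'$ is minimal of general type, and
\[
\chi(\OO_{S'})=2\chi(\OO_S)+K_S\cdot T=48N-48 .
\]
Moreover
\[
q(S')=q(S)+h^1(Y,-2E_0)+h^1(\widetilde Y,-L-2E_0).
\]
The last term vanishes by Kodaira's theorem. Taking $G$-invariants in the K\"unneth formula gives $h^1(Y,-2E_0)=h^1(\PP^1,\OO(-2))=1$. Thus $q(S')=2$.

It remains to check that the map $S'\to(E/G)\times E'$, of degree $2N^2$, is the Albanese map. It is enough to show that it is surjective on $H_1(\,\cdot\,,\ZZ)$. The map to $H_1(E',\ZZ)$ is surjective, because $S'\to E'$ has connected fibres.

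The branch curve of $\pi$ meets each $e_i$ transversally and in a non-empty set. So $\pi^{-1}(e_i)\to e_i$ is a ramified double cover, and it is surjective on $H_1$. The curves $\pi^{-1}(e_i)$ lift to curves contained in fibres of $S'\to E'$. Since the subgroups $G_i$ generate $G$, the images of the groups $H_1(E/G_i,\ZZ)$ generate $H_1(E/G,\ZZ)$. Hence the image of $H_1(S',\ZZ)$ contains $H_1(E/G,\ZZ)\times\{0\}$. \qed

\section{Remarks, variants and open questions}\label{sect:remarks}

\subsection{A variant of Theorem \ref{th:C}}
Fix $c\ge2$ in Subsection \ref{sub:cover} and let $N$ tend to infinity. By \eqref{eq:invariants},
\[
\frac{K_S^2}{\chi}\longrightarrow 4+\frac4{c+3},\qquad \frac g{\chi^3}\longrightarrow\frac1{8c^2(c+3)^3}.
\]
So for every $\varepsilon>0$ cubic growth already occurs among surfaces with $K^2\le(4+\varepsilon)\chi$. By \cite{ll1}, the growth is linear for $K^2\le4\chi$.

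\subsection{Optimality of the exponent for double covers}
If $S$ has $q=1$ and is birationally a double cover of an irregular ruled surface, then its Albanese fibres are hyperelliptic and the quadratic bound of \cite{ll2} applies. For the other irregular bases which are not of general type we have

\begin{proposition}
Let $S$ be a minimal surface of general type with $q=1$. Assume that $S$ is birationally a double cover of a surface $Y$ with $q(Y)=1$ and Kodaira dimension $0$ or $1$. Then $g\le 11000\,\chi^3$.
\end{proposition}

\begin{proof}
We take $Y$ minimal, so that $K_Y$ is nef and $K_Y^2=0$. In the notation of \S\ref{sect:notation}(\ref{it:double}),
\[
K_{\widetilde S}^2-4\chi=2K_Y\cdot L+2\sum(m_i-1)-8\chi(\OO_Y).
\]
We have $K_{\widetilde S}^2\le9\chi$ and $0\le\chi(\OO_Y)=p_g(Y)\le p_g(S)=\chi$. Hence the non-negative numbers $K_Y\cdot L$ and $\sum(m_i-1)$ are at most $7\chi$. The formula for $\chi$ then gives
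\[
L^2\le2\chi+7\chi(7\chi+1)\le58\chi^2 .
\]
If $F$ is a general Albanese fibre of $Y$, then $g\le1+(K_Y+L)\cdot F$. By the classification of surfaces (\cite[Chapters VI and IX]{beauville}) one of the following two cases occurs.

\smallskip
(a) \emph{$Y$ has Kodaira dimension $1$ and $F$ is elliptic.} The canonical bundle formula gives $K_Y\equiv\lambda F$ with $\lambda\ge\frac12$. So $g\le1+14\chi$.

\smallskip
(b) \emph{$Y=(E\times F)/G$, where $E$ is elliptic, $G$ acts faithfully on both factors, by translations on $E$, and $F/G=\PP^1$.} Let $E_0$ be the general fibre of $Y\to\PP^1$ and put $\ell=L\cdot E_0$. Then $\ell\ge1$, since otherwise $S$ would be covered by elliptic curves. As $b_2(Y)=2$, the classes $E_0$ and $F$ span $H^2(Y,\QQ)$, and $E_0\cdot F=|G|$. Hence
\[
L\cdot F=\frac{|G|\,L^2}{2\ell}.
\]
If $F$ is elliptic then $Y$ is bielliptic, $|G|\le9$, and $g\le1+261\chi^2$.

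Otherwise $K_Y\equiv\lambda E_0$, where $\lambda=(2g(F)-2)/|G|\ge\frac1{42}$ by Hurwitz's bound. Thus $\ell\le294\chi$. The pullback of $L$ to $E\times F$ is an exterior product of two line bundles. The first has degree $\ell$ and is invariant under translation by $G$, so $|G|\le\ell^2$. We conclude that
\[
L\cdot F\le\tfrac12\ell L^2\le8526\chi^3,\qquad K_Y\cdot F=\lambda|G|\le(K_Y\cdot L)\,\ell\le2058\chi^2 .\qedhere
\]
\end{proof}

\subsection{The true order of growth}
We have not determined the order of growth of either invariant. Theorems \ref{th:A} and \ref{th:C} place the maximal Albanese degree between a quadratic and an exponential function of $\chi$. The method of Theorem \ref{th:A} bounds $\delta^{1/r}$ by an absolute constant, so a polynomial bound would need a different argument. It is natural to ask whether the surfaces of Theorem \ref{th:C} are extremal up to a constant, namely whether
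\[
d=O(\chi^2)\qquad\text{and}\qquad g=O(\chi^3)
\]
hold for all minimal irregular surfaces of general type.

\end{document}
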